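\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\def\R{\mathbb R}
\def\G{\mathcal G}
\def\D{\mathcal D}
\def\Var{\operatorname{Var}}
\def\Re{\operatorname{Re}}

\begin{document}
\title{Central Limit Theorem for Local Linear Statistics in Circular
$\beta$-Ensembles under Optimal Conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For every $\beta>0$ we determine which $H^{1/2}$ test functions obey the
CLT for global and local linear statistics of the circular
$\beta$-ensemble. All of them do if and only if $\beta<4$. For $\beta>4$
the critical Sobolev exponent is $1-2/\beta$. The proofs rest on a birth
and death chain which governs the variances of the traces.
\end{abstract}

\section{Introduction}

Fix $\beta>0$ and let $\theta_1,\ldots,\theta_n\in[-\pi,\pi)$ have joint
density proportional to
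\begin{equation}
\prod_{1\le j<k\le n}|e^{i\theta_j}-e^{i\theta_k}|^\beta .
\end{equation}
This is the circular $\beta$-ensemble. For $\beta=2$ it describes the
spectrum of a Haar unitary matrix. For real functions $f$ on the circle
$S^1$ and $g$ on the line put
\begin{equation}
S_n(f)=\sum_{j=1}^nf(\theta_j)-n\hat f(0),\qquad
g_L(\theta)=\sum_{j\in\mathbb Z}g\bigl(L(\theta+2\pi j)\bigr),
\end{equation}
where $f(\theta)=\sum\hat f(m)e^{im\theta}$ and
$g(x)=(2\pi)^{-1/2}\int\hat g(t)e^{itx}dt$. Thus $g_L$ is $g(L\,\cdot)$
wrapped around the circle. We call $S_n(f)$ a global statistic, and
$S_n(g_{L_n})$ a local one when
\begin{equation}\label{scale}
L_n\to\infty,\qquad L_n/n\to0 .
\end{equation}

Soshnikov [So, Theorem 1] proved the CLT at all scales \eqref{scale} for
$\beta=2$ and Schwartz functions $g$, and singled out $H^{1/2}$ as the
optimal class. For general $\beta$ the global CLT was proved by Johansson
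[Jo] for $f\in C^{1+\epsilon}$ and by Feng, Tian and Wei [FTW] for
$f\in W^{1,p}$, $p>1$. Lambert [La] proved the local CLT for
$g\in C_c^{3+\epsilon}$ and $L_n(\log n)^3/n\to0$. The class $H^{1/2}$
was reached for $\beta=2$ in [DE], for $\beta=1$ in [JM], and for all
$\beta\le2$ by Gorbunov [Go], who also treats local statistics. At
$\beta=4$ Jiang and Matsumoto [JM] needed an extra logarithm. Lambert
[La, Remark 1.3] gave a counterexample in $H^{1/2}$ at $\beta=4$, and
conjectured that $H^{1/2}$ suffices exactly when $\beta\le2$.

We show that for convergence in distribution the threshold is $\beta=4$,
and we find what replaces $H^{1/2}$ beyond it. For a weight $\omega$, let
$H(\omega)$ consist of the real functions with
$\sum\omega(m)|\hat f(m)|^2<\infty$ on the circle, or
$\int\omega(t)|\hat g(t)|^2dt<\infty$ on the line. Put
\begin{equation}
\omega_\beta(t)=\begin{cases}1+|t|,&\beta<4,\\
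(1+|t|)\log(2+|t|),&\beta=4,\\
(1+|t|)^{2-4/\beta},&\beta>4.\end{cases}
\end{equation}

\noindent{\bf Theorem 1.} {\it Let $\beta>0$ and let $L_n$ satisfy
\eqref{scale}.

{\rm(i)} If $f$, $g$ and $xg(x)$ belong to $H(\omega_\beta)$, then
$$S_n(f)\to N\Bigl(0,\frac2\beta\sum_m|m||\hat f(m)|^2\Bigr),\qquad
S_n(g_{L_n})\to N\Bigl(0,\frac1{\pi\beta}\int|t||\hat g(t)|^2dt\Bigr)$$
in distribution, and the variances converge.

{\rm(ii)} Let $\beta\ge4$. Let $\omega(t)\ge1+|t|$ be a nondecreasing
function of $|t|$ with $\omega(2t)\le C\omega(t)$ and
$\omega=o(\omega_\beta)$ at infinity. Then $H(\omega)$ contains a function
$f$ and a compactly supported function $g$ such that neither $S_n(f)$ nor
$S_n(g_{L_n})$ is tight.}
\medskip

\noindent{\bf Remark 1.} The condition on $xg(x)$ is automatic when
$g\in H(\omega_\beta)$ has compact support. For $\beta<4$ the class is
$H^{1/2}$, outside which the limiting variance is infinite. The theorems of
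[La] and [Go] assert convergence of Laplace transforms. We do not prove
this stronger convergence for $H^{1/2}$ and $2<\beta<4$, so Lambert's
conjecture is refuted here only as a statement about limit laws and
variances.
\medskip

Theorem 1 follows from a necessary and sufficient condition. Put
$\gamma_\ell=4\ell^2/\beta$. Write an integer $m\ge1$ as $m=\ell n+D$ with
$-n/2<D\le n/2$, and set
\begin{equation}\label{w}
w_n(m)=\begin{cases}
n\bigl(\frac n{1+|D|}\bigr)^{1-\gamma_\ell},&0<\gamma_\ell<1,\\[2pt]
n\log\frac n{1+|D|},&\gamma_\ell=1,\\[2pt]
0,&\text{otherwise.}\end{cases}
\end{equation}
Note that $w_n\equiv0$ if $\beta<4$, and that $w_n(m)=0$ unless
$n/2<m\le\beta n$.
\medskip

\noindent{\bf Theorem 2.} {\it Let $\beta>0$ and let $f_n\in H^{1/2}(S^1)$
be real functions with
\begin{equation}\label{hyp}
\sum_m|m||\hat f_n(m)|^2\to\sigma^2<\infty,\qquad
\sum_{m>\epsilon n}m|\hat f_n(m)|^2\to0\quad\text{for all }\epsilon>0.
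\end{equation}
Put $W_n=\sum_{m\ge1}w_n(m)|\hat f_n(m)|^2$. The following are equivalent:

{\rm(a)} $S_n(f_n)\to N(0,2\sigma^2/\beta)$ in distribution;

{\rm(b)} $\Var S_n(f_n)\to2\sigma^2/\beta$;

{\rm(c)} $W_n\to0$.

\noindent Moreover, $S_n(f_n)$ is tight if and only if $W_n$ is bounded.}
\medskip

The weights $w_n$ come from the traces $T_m=\sum_je^{im\theta_j}$. By
rotation invariance,
$\Var S_n(f)=2\sum_{m\ge1}|\hat f(m)|^2E|T_m|^2$.
Below, $c$ and $C$ are positive constants depending only on $\beta$ and on
parameters declared fixed, and $\asymp$ denotes a two-sided bound with
such constants.
\medskip

\noindent{\bf Theorem 3.} {\it For every $\beta>0$, uniformly in
$m,n\ge1$,}
$$m+E|T_m|^2\asymp m+w_n(m).$$

\noindent{\bf Remark 2.} The exponents $\gamma_\ell$ are those predicted by
Haldane [Ha] and Forrester (see [Fo]) for the oscillating terms of the pair
correlation. For the infinite process ${\rm Sine}_\beta$, Assiotis [As]
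recently proved the leading term of this prediction, using a formula of Qu
and Valk\'o [QV].
\medskip

\noindent{\bf Remark 3.} Since $\sum_mw_n(m)\le Cn^2$, the global CLT holds
for all $\beta$ when $f\in H^{1/2}$ and $\hat f(m)=o(1/m)$. This covers
the classes of [Jo] and [FTW].
\medskip

Low frequencies are handled by the method of [JM] and [Go].
\medskip

\noindent{\bf Lemma 1.} {\it {\rm(i)} If $\beta\le2$, then
$E|T_m|^2\le2m/\beta$.

{\rm(ii)} Let $\beta>0$ and let $f_n$ be real trigonometric polynomials of
degree $o(n)$ with $\sum|m||\hat f_n(m)|^2\to\sigma^2$. Then all moments of
$S_n(f_n)$ converge to those of $N(0,2\sigma^2/\beta)$.}
\medskip

\noindent{\bf Proof.} Regard symmetric functions as polynomials in the
$T_m$. Let $\langle\cdot,\cdot\rangle$ be the $L^2$ product in which the
$T_m$ are independent standard complex Gaussians multiplied by
$\sqrt{2m/\beta}$. We use the following result ([Ma, VI.10], [JM, Lemma
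4.2]). The Jack functions $J_\lambda$ with parameter $2/\beta$ form an
orthogonal basis for $\langle\cdot,\cdot\rangle$, they are also orthogonal
under (1.1), and $E|J_\lambda|^2=A_\lambda\langle
J_\lambda,J_\lambda\rangle$. Here $A_\lambda=0$ if $\lambda$ has more than
$n$ rows, and otherwise
$$A_\lambda=\prod_{(i,j)\in\lambda}
\Bigl(1+\frac{1-2/\beta}{n+2j/\beta-i}\Bigr).$$
For $\beta\le2$ we have $A_\lambda\le1$, which gives (i). For any $\beta$
and $|\lambda|\le n/2$ we have $|A_\lambda-1|\le C|\lambda|/n$. Every fixed
power of $Z=\sum_{m\ge1}\hat f_n(m)T_m$ has degree $o(n)$. Hence
$EZ^s\bar Z^t=\langle Z^s,Z^t\rangle+o(1)$ by the Cauchy--Schwarz
inequality. Since $S_n(f_n)=Z+\bar Z$, (ii) follows.\hfill$\Box$
\medskip

For the other frequencies we use the Killip--Nenciu model ([KN]; see also
[KS]). Let $\eta,\alpha_1,\alpha_2,\ldots$ be independent and rotation
invariant, with $|\eta|=1$ and $P(|\alpha_k|^2>x)=(1-x)^{\beta k/2}$ for
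$0\le x\le1$. Define Blaschke products by
$$M_\alpha(w)=\frac{w-\bar\alpha}{1-\alpha w},\qquad B_1(z)=z,\qquad
B_{k+1}(z)=zM_{\alpha_k}(B_k(z)).$$
Then
$$(1-\eta B_n(z))\prod_{k<n}(1-\alpha_kB_k(z))
=\prod_{j=1}^n(1-ze^{-i\theta_j}),$$
where the $\theta_j$ have the law (1.1). Taking logarithms, as in [CN],
we get
\begin{equation}\label{dec}
\overline{T_m}=m\sum_{k<n}\sum_{\ell\ge1}\frac{\alpha_k^\ell}\ell
\widehat{B_k^\ell}(m)+m\sum_{\ell\ge1}\frac{\eta^\ell}\ell
\widehat{B_n^\ell}(m).
\end{equation}
The terms of \eqref{dec} are orthogonal, because $B_k$ depends only on
$\alpha_1,\ldots,\alpha_{k-1}$. Terms with different $m$ are orthogonal as
well: the measure preserving map $\alpha_k\mapsto e^{ik\phi}\alpha_k$,
$\eta\mapsto e^{in\phi}\eta$ multiplies each of them by $e^{im\phi}$. With
$q_{n,\ell}(m)=E|\widehat{B_n^\ell}(m)|^2$ we obtain
\begin{equation}\label{var}
E|T_m|^2=\Gamma_n(m)+m^2\sum_{\ell\ge1}\frac{q_{n,\ell}(m)}{\ell^2},
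\qquad0\le\Gamma_n(m)\le\frac{2m}\beta,
\end{equation}
where $\Gamma_n(m)$ is the contribution of the double sum. To see the last
inequality, note that $\Gamma_n(m)$ increases with $n$, while
$E|T_m|^2\to2m/\beta$ by Lemma 1.

The numbers $q_{n,\ell}(m)$ have a probabilistic meaning. Let $\G$ be the
generator
$$(\G a)_\ell=\ell^2(a_{\ell+1}-2a_\ell+a_{\ell-1}),\qquad\ell\ge0,$$
of a birth and death chain absorbed at $0$. Let $\xi_{k,s}$ be independent
exponential variables of mean one, and put
\begin{equation}\label{tau}
\tau_k=\sum_{s\ge0}\frac{\xi_{k,s}}{(\beta k/2+s)(\beta k/2+s+1)},\qquad
P_k=Ee^{\tau_k\G}.
\end{equation}
Note that $E\tau_k=2/(\beta k)$.
\medskip

\noindent{\bf Lemma 2.} {\it Let $N_n=\ell,N_{n-1},\ldots,N_1$ be the
Markov chain in which $N_k$ has law $P_k(N_{k+1},\cdot)$. Then
$q_{n,\ell}(m)=P(N_1+\ldots+N_n=m)$.}
\medskip

The chain stays at $\ell$ from time $n$ down to time $k$ with probability
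of order $(k/n)^{\gamma_\ell}$. This is the source of the peaks
\eqref{w}. We write $\|\cdot\|_p$ for the $L^p$ norm of a random variable.

\begin{center}{\bf Main Lemma}\end{center}

{\it Let $\beta>2$.

{\rm(a)} Fix $\ell\ge1$ and $2\le p<1+\beta/2$. For every finitely
supported sequence $(y_m)_{m\ge1}$,
$$\Bigl\|\sum_mmy_m\widehat{B_n^\ell}(m)\Bigr\|_p^2
\le C\sum_m(m+w_n(m))|y_m|^2.$$

{\rm(b)} If $0<\gamma_\ell\le1$ and $-n/2<m-\ell n\le n/2$, then
$w_n(m)\le C(m+m^2q_{n,\ell}(m))$.

{\rm(c)} There is $\ell_0=\ell_0(\beta)$ such that
$\sum_{\ell\ge\ell_0}\ell^{-2}q_{n,\ell}(m)\le C/m$ for all $m,n\ge1$.}
\medskip

Theorem 3 follows from Lemma 1(i) if $\beta\le2$, and from \eqref{var} and
the Main Lemma with $p=2$ if $\beta>2$.
\medskip

\noindent{\bf Proof of Theorem 2.} Choose $\epsilon_n\to0$ so slowly that
$\delta_n=\sum_{m>\epsilon_nn}m|\hat f_n(m)|^2\to0$. Write
$f_n=f_n^{(1)}+f_n^{(2)}$, where $f_n^{(1)}$ contains the frequencies
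$|m|\le\epsilon_nn$. The two statistics are orthogonal, Lemma 1(ii) applies
to the first, and Theorem 3 gives, for large $n$,
\begin{equation}\label{high}
\delta_n+\Var S_n(f_n^{(2)})\asymp\delta_n+W_n .
\end{equation}
Thus (b) and (c) are equivalent, (c) implies (a), and boundedness of $W_n$
implies tightness.

For the converses we may assume $\beta\ge4$. Put
$$V_n=2\Re\sum_{\ell<\ell_0}\frac{\eta^\ell}\ell
\sum_{\epsilon_nn<m\le\beta n}m\overline{\hat f_n(m)}\,
\widehat{B_n^\ell}(m).$$
Then $\|S_n(f_n^{(2)})-V_n\|_2^2\le C\delta_n$. Indeed, Theorem 3 bounds the
frequencies $m>\beta n$, and \eqref{var} and part (c) of the Main Lemma
bound the other omitted terms of \eqref{dec}. By \eqref{high} and part (a)
with $p=5/2$,
$$\|V_n\|_2^2\ge cW_n-C\delta_n,\qquad
\|V_n\|_{5/2}^2\le C(W_n+\delta_n).$$
If $W_n\to\infty$ along a subsequence, the Paley--Zygmund inequality gives
$P(|V_n|\ge c\sqrt{W_n})\ge c$ along it, so $S_n(f_n)$ is not tight. Hence
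(a) forces $W_n$ to be bounded. In that case $S_n(f_n^{(1)})+V_n$ is
bounded in $L^{5/2}$, so $S_n(f_n)^2$ is uniformly integrable and (b)
follows.\hfill$\Box$
\medskip

Lemma 2 is proved in \S2 and the Main Lemma in \S3. In \S4 we deduce
Theorem 1.

\section{Proof of Lemma 2}

Write $M_\alpha(w)^\ell=\sum_{j\ge0}u_{\ell j}(\alpha)w^j$. The
coefficients are polynomials in $\alpha,\bar\alpha$, and
$u_{\ell j}(e^{i\phi}\alpha)=e^{i(j-\ell)\phi}u_{\ell j}(\alpha)$. So the
entries $U_{\ell j}=|u_{\ell j}(\alpha)|^2$ are polynomials in
$x=|\alpha|^2$. The matrix $U(x)$ is stochastic by Parseval's identity.
We have
$$\widehat{B_{k+1}^\ell}(m)=\sum_ju_{\ell j}(\alpha_k)
\widehat{B_k^j}(m-\ell).$$
Averaging the squared modulus over $\arg\alpha_k$ removes the cross terms.
Therefore
\begin{equation}\label{rec}
q_{k+1,\ell}(m)=\sum_{j\ge0}U^{(\beta k/2)}_{\ell j}q_{k,j}(m-\ell),
\qquad U^{(\nu)}=\int_0^1U(x)\nu(1-x)^{\nu-1}dx .
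\end{equation}
Since $q_{1,\ell}$ is the unit mass at $\ell$, it remains to show that
$U^{(\beta k/2)}=P_k$.

For $|w|=1$ and small $\zeta$,
\begin{equation}\label{taylor}
M_\zeta(w)^\ell=w^\ell+\ell\zeta w^{\ell+1}-\ell\bar\zeta w^{\ell-1}
+O(|\zeta|^2).
\end{equation}
Hence $U(t)=I+t\G+o(t)$ as $t\to0$, each row being expanded in $\ell^1$.
Now $M_\zeta\circ M_\alpha$ is a unimodular multiple of $M_{\alpha'}$,
where $\overline{\alpha'}=M_\alpha^{-1}(\bar\zeta)$. As in \eqref{rec}, the
average of $U(|\alpha'|^2)$ over $\arg\zeta$ is $U(|\zeta|^2)U(x)$. We
compare the terms of order $|\zeta|^2$. The map $M_\alpha^{-1}$ is
holomorphic with derivative $1-x$ at $0$, so
$$(1-x)^2\bigl(xU'(x)\bigr)'=\G U(x).$$
Two integrations by parts give
$\G U^{(\nu)}=\nu(\nu+1)(U^{(\nu)}-U^{(\nu+1)})$.

The chain generated by $\G$ does not explode, since its jump chain is a
simple random walk absorbed at $0$. So the last equation determines the
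bounded columns of $U^{(\nu)}$ uniquely:
$$U^{(\nu)}=\Bigl(I-\frac{\G}{\nu(\nu+1)}\Bigr)^{-1}U^{(\nu+1)}
=E\exp\Bigl(\frac{\xi\G}{\nu(\nu+1)}\Bigr)U^{(\nu+1)},$$
with $\xi$ exponential of mean one. Iterating, and using
$U^{(\nu+s)}\to I$ as $s\to\infty$, we get
$U^{(\beta k/2)}=P_k$.\hfill$\Box$
\medskip

\noindent{\bf Remark 4.} The product of resolvents above is a form of
Berezin's formula [Be] for his transform in the disc. An embedding of the
Killip--Nenciu model in hyperbolic Brownian motion appears in [VV].
Three-term relations akin to \eqref{rec} for Fourier moments of Pr\"ufer
phases are used in [FTW], [QV] and [As].

\section{Proof of the Main Lemma}

We use the Burkholder and Rosenthal inequalities (see [Pi]). For fixed
$p\ge2$ and martingale differences $d_k$ in a Hilbert space, they state
that
\begin{gather}
\Bigl\|\sum d_k\Bigr\|_p^2\le C\sum\|d_k\|_p^2,\label{bur}\\
E\Bigl|\sum d_k\Bigr|^p\le CE\Bigl(\sum E(|d_k|^2\mid\mathcal F_{k-1})
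\Bigr)^{p/2}+C\sum E|d_k|^p.\label{ros}
\end{gather}

\noindent{\bf Proof of (a).} Write $\gamma=\gamma_\ell$ and
$M_k=M_{\alpha_k}$. Functions of $z=e^{i\theta}$ are integrated against
$d\theta/2\pi$, their $L^2$ norm is $|\cdot|_2$, and a prime means
$d/d\theta$. Throughout, $0\le j\le\ell+1$ and $|w|=1$.

We begin with one step of the recursion. By rotation invariance
$EM_k(w)^j=c_{k,j}w^j$. Since $u_{jj}(\alpha)=1-j^2|\alpha|^2+O(|\alpha|^4)$,
we have $c_{k,j}=1-2j^2/(\beta k)+O(k^{-2})$. The functions
$$Q_{k,j}(w)=M_k(w)^j-c_{k,j}w^j,\qquad
R_k(w)=Q_{k,\ell}(w)-\ell\alpha_kw^{\ell+1}+\ell\bar\alpha_kw^{\ell-1}$$
have mean zero, and
\begin{gather}
\|Q_{k,j}(w)\|_p+\|\partial_wQ_{k,j}(w)\|_p\le Ck^{-1/2},\qquad
\|R_k(w)\|_p+\|\partial_wR_k(w)\|_p\le Ck^{-1},\label{one}\\
E|\partial_wM_k(w)|^p=1+\frac{2p(p-1)}{\beta k}+O(k^{-2}).\label{der}
\end{gather}
On the event $|\alpha_k|\le1/2$ these estimates follow from Taylor's
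formula, as in \eqref{taylor}. On its complement, the mean of
$|\partial_wM_k|^p$ over $\arg\alpha_k$ is $O((1-|\alpha_k|)^{1-p})$. As
$p-1<\beta/2$, that event makes a finite contribution, exponentially small
in $k$.

Next, $|B_{k+1}'|\le1+|\partial_wM_k(B_k)||B_k'|$, and $\alpha_k$ is
independent of $B_k$. So \eqref{der} gives
\begin{equation}\label{Bprime}
\|B_n'(z)\|_p\le C\sum_{k\le n}(n/k)^{2(p-1)/\beta}\le Cn .
\end{equation}

Let $K\le n$ be a power of two. For a trigonometric polynomial $h$ put
$$[h]_K^2=\sum_m|\hat h(m)|^2\min(1,K^2/m^2).$$
Say that a random function $G$ has {\it size} $A$ if
$\|G(z)\|_p+K^{-1}\|G'(z)\|_p\le A$ for all $|z|=1$. If $\Pi$ is the
projection onto any set of frequencies in $[-2K,2K]$, then
\begin{equation}\label{loc}
\bigl\||\Pi(hG)|_2\bigr\|_p\le CA\,[h]_K .
\end{equation}
Indeed, write $h=h_0+h_1'/K$, where $h_0$ contains the frequencies
$|m|\le K$ and $|h_0|_2,|h_1|_2\le[h]_K$. Since
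$h_1'G=(h_1G)'-h_1G'$,
$$|\Pi(hG)|_2\le|h_0G|_2+2|h_1G|_2+K^{-1}|h_1G'|_2 ,$$
and Minkowski's inequality gives \eqref{loc}.

Put $b_k=z^{-k}B_k$, so that $b_1=1$ and
\begin{equation}\label{b}
b_{k+1}^j=c_{k,j}b_k^j+z^{-jk}Q_{k,j}(B_k).
\end{equation}
By \eqref{one} and \eqref{Bprime}, for $K\le k<2K$ the functions $b_k^j$,
$z^{-jk}Q_{k,j}(B_k)$ and $z^{-\ell k}R_k(B_k)$ have sizes $C$,
$CK^{-1/2}$ and $CK^{-1}$ respectively.

The variable to be estimated is $X=\int hb_n^\ell$, where
$h=\sum my_mz^{\ell n-m}$. Iterating \eqref{b}, we get
\begin{equation}\label{X}
X=\pi_0\hat h(0)+\sum_{k=1}^{n-1}\pi_k\Bigl(\ell\alpha_kx_k^+
-\ell\bar\alpha_kx_k^-+\int hz^{-\ell k}R_k(B_k)\Bigr),
\end{equation}
where
$$x_k^\pm=\widehat{hb_k^{\ell\pm1}}(\mp k),\qquad
\pi_k=\prod_{k<s<n}c_{s,\ell},\qquad
|\pi_k|\le C\Bigl(\frac{k+1}n\Bigr)^{\gamma/2}.$$
Each of the three terms in parentheses is a martingale difference.

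The key point is that different $k$ pick out different Fourier
coefficients in $x_k^\pm$. Fix the sign and let $j=\ell\pm1$. Let $\Pi_s$
project onto the frequencies $\mp k$ with $s\le k<2K$. Then
$$\sum_{K\le k<2K}x_k^\pm z^{\mp k}=\Pi_K(hb_K^j)
+\sum_{K\le s<2K}\Pi_{s+1}\bigl(h(b_{s+1}^j-b_s^j)\bigr).$$
By \eqref{b}, $b_{s+1}^j-b_s^j$ is a function of size $C/K$ plus a
martingale difference of size $CK^{-1/2}$. We apply \eqref{loc}, and then
sum the former by the triangle inequality and the latter by \eqref{bur}.
This yields
\begin{equation}\label{bessel}
\Bigl\|\Bigl(\sum_{K\le k<2K}|x_k^\pm|^2\Bigr)^{1/2}\Bigr\|_p\le C[h]_K .
\end{equation}

Let $Y_K$ be the part of the sum in \eqref{X} with $K\le k<2K$. For the
terms containing $x_k^\pm$ we use \eqref{ros}, \eqref{bessel} and
$\|\alpha_k\|_p\le CK^{-1/2}$. For the terms containing $R_k$ we use
\eqref{bur} and \eqref{loc}. We obtain
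$\|Y_K\|_p^2\le CK^{\gamma-1}n^{-\gamma}[h]_K^2$. The constant term in
\eqref{X} obeys the same bound with $K=1$. The $Y_K$ are again martingale
differences, so
$$\|X\|_p^2\le C\sum_mm^2|y_m|^2\,\Omega(m-\ell n),\qquad
\Omega(D)=\sum_{K\le n}\frac{K^{\gamma-1}}{n^\gamma}
\min\Bigl(1,\frac{K^2}{D^2}\Bigr),$$
with $K$ running over the powers of two.

Let $D=m-\ell n$. If $-n/2<D\le n/2$, then $m\asymp n$ and
$$\Omega(D)\le C\sum_{(1+|D|)/2\le K\le n}K^{\gamma-1}n^{-\gamma}
\le C\,\frac{n+w_n(m)}{n^2}.$$
Otherwise $|D|\ge c(m+n)$ and $\Omega(D)\le Cn/D^2$. In both cases
$m^2\Omega(D)\le C(m+w_n(m))$.\hfill$\Box$
\medskip

\noindent{\bf Proof of (b).} For fixed $j\ge1$, the probabilities
$P_k(j,j)$ and $P_k(j,j\pm1)$ are positive. By \eqref{rec} and
\eqref{taylor},
$$P_k(j,j)=1-\frac{\gamma_j}k+O(k^{-2}),\qquad
P_k(j,j\pm1)=\frac{\gamma_j}{2k}+O(k^{-2}).$$
Let $D=m-\ell n$, and let $K$ be a power of two with
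\begin{equation}\label{range}
(\ell+1)(1+|D|)\le K<n/(4\ell+5).
\end{equation}
Choose integers $4K\ge k_1>\ldots>k_{\ell+1}>2K$ and put
$k_0=D+k_1+\ldots+k_{\ell+1}$. Then $k_1<k_0\le(4\ell+5)K<n$. The path
$$N_k=\ell+{\bf1}(k\le k_0)-\sum_{s=1}^{\ell+1}{\bf1}(k\le k_s)$$
has $N_1+\ldots+N_n=m$. It stays at $\ell$ down to time $k_0+1$ and makes
$\ell+2$ jumps at times of order $K$. Its probability is therefore at least
$c(K/n)^{\gamma_\ell}K^{-\ell-2}$. There are at least $cK^{\ell+1}$ such
paths, and different $K$ give different paths. By Lemma 2,
$$q_{n,\ell}(m)\ge c\sum_KK^{\gamma_\ell-1}n^{-\gamma_\ell},$$
the sum being over the range \eqref{range}. If $(1+|D|)/n$ is below a small
constant, this is at least $cw_n(m)/n^2$. Otherwise
$w_n(m)\le Cn\le Cm$.\hfill$\Box$
\medskip

The constants in (a) depend on $\ell$, so (c) needs a different argument.
We work with the characteristic functions
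$\varphi_{n,\ell}(\theta)=\sum_mq_{n,\ell}(m)e^{im\theta}$.
\medskip

\noindent{\bf Proposition 1.} {\it Fix an integer
$r\ge\max(64,4\sqrt\beta)$. For all $n\ge1$, $|\theta|\le\pi$ and
$\Lambda\ge1$,}
$$\sum_{2r\le\ell\le\Lambda}|\varphi_{n,\ell}(\theta)|^2
\le C\Lambda(1+n|\theta|)^{-8}.$$

The proof adds a small oscillating correction to an energy, a device
familiar from hypocoercivity [Vi]. A related correction of the moment
equations of ${\rm Sine}_\beta$ is used in [As].
\medskip

\noindent{\bf Proof.} We may assume that $x=n|\theta|$ exceeds a large
constant. Put $k_0=\lceil nx^{-1/2}\rceil$ and $\epsilon=x^{-1/16}$. Then
$k_0|\theta|\ge x^{1/2}$ and $n/k_0\ge x^{1/2}/2$.

{\it Step 1. Continuous time.} By Lemma 2,
$\varphi_{k+1,\ell}=e^{i\ell\theta}\sum_jP_k(\ell,j)\varphi_{k,j}$.
Given the $\tau_k$, define $a(t)=(a_\ell(t))_{\ell\ge0}$ as follows. It
starts from $a_\ell(0)=\varphi_{k_0,\ell}(\theta)$ and evolves by
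$e^{t\G}$. At the times $\tau_{k_0}+\ldots+\tau_k$, $k_0\le k<n$, which we
call kicks, $a_\ell$ is multiplied by $e^{i\ell\theta}$. Let $t_*$ be the
time of the last kick. Then $|a_\ell|\le1$ and
$\varphi_{n,\ell}(\theta)=Ea_\ell(t_*)$.

Let $\kappa(t)$ count the kicks up to time $t$, and put
$\lambda(t)=\int_t^{t_*}e^{i\theta\kappa(s)}ds$. The squares of the
coefficients in \eqref{tau} with $k\ge k_0$ have sum at most $Ck_0^{-2}$.
By \eqref{bur} and Doob's inequality, for $|\zeta|=1$,
$$\Bigl\|\max_{k_0\le k<n}\Bigl|\sum_{s=k_0}^k(\tau_s-E\tau_s)\zeta^s\Bigr|
\Bigr\|_{32}\le C/k_0\le Cx^{-1/2}.$$
We use this with $\zeta=1$ and $\zeta=e^{i\theta}$. Summation by parts
bounds all partial sums of $\sum_{s\ge k_0}e^{is\theta}E\tau_s$ by
$C/(k_0|\theta|)$. Hence, outside an event of probability $Cx^{-8}$,
\begin{equation}\label{good}
\sup_t|\lambda(t)|\le Cx^{-1/4},\qquad t_*\ge\beta^{-1}\log x-C .
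\end{equation}
By Jensen's inequality it suffices to prove the required bound for
$a(t_*)$ under \eqref{good}.

{\it Step 2. The energy.} Put $v_\ell=\rho_\ell a_\ell$, where
$$\rho_\ell=\epsilon^{\max(2r-\ell,0)}
\Bigl(\frac\Lambda{\Lambda+\ell}\Bigr)^2,$$
and define
$$F(v)=\sum_{\ell\ge0}|v_\ell|^2,\qquad
\D(v)=\sum_{\ell\ge0}\ell(\ell+1)|v_{\ell+1}-v_\ell|^2 .$$
Since $v_\ell=O(\ell^{-2})$, all series below converge absolutely and
uniformly in $t$. Between kicks $\dot v=\mathcal Hv$, where
$(\mathcal Hv)_0=0$ and
$$(\mathcal Hv)_\ell=\ell^2\Bigl(\frac{\rho_\ell}{\rho_{\ell+1}}v_{\ell+1}
-2v_\ell+\frac{\rho_\ell}{\rho_{\ell-1}}v_{\ell-1}\Bigr),\qquad\ell\ge1.$$
Expanding $\D$, we find
$$\dot F=-2\D+2\Re\sum_{\ell\ge0}e_\ell v_{\ell+1}\bar v_\ell,\qquad
e_\ell=\Bigl(\ell\sqrt{\frac{\rho_\ell}{\rho_{\ell+1}}}
-(\ell+1)\sqrt{\frac{\rho_{\ell+1}}{\rho_\ell}}\Bigr)^2 .$$
For $\ell<2r$ we have $e_\ell\le C/\epsilon$. For $\ell\ge2r$,
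$$e_\ell=\Bigl(\frac\ell{\Lambda+\ell}+\frac{\ell+1}{\Lambda+\ell+1}-1
\Bigr)^2\le1.$$
Moreover,
$$\D\ge r^2\sum_{\ell\ge r}|v_{\ell+1}-v_\ell|^2
\ge r^2\bigl(F-r\epsilon^{2r}\bigr)
-2r^2\Re\sum_{\ell\ge r}v_{\ell+1}\bar v_\ell .$$
Therefore
\begin{equation}\label{energy}
\dot F\le-\D-(r^2-2)F+r^3\epsilon^{2r}+\Re J,\qquad
J=\sum_{\ell\ge0}j_\ell v_{\ell+1}\bar v_\ell,
\end{equation}
where $j_\ell=2e_\ell{\bf1}(\ell<2r)+2r^2{\bf1}(\ell\ge r)$.

{\it Step 3. The correction.} Clearly $|J|\le C\epsilon^{-1}F$. We claim
that between kicks
\begin{equation}\label{Jdot}
|\dot J|\le C\epsilon^{-2}(\D+F).
\end{equation}
Let $\|v\|_*^2=\D(v)+F(v)$, and let $(\cdot,\cdot)$ be the product of
$\ell^2$. Write $\mathcal H=\mathcal A+\mathcal R$, where $\mathcal A$ is
the symmetric operator with $(\mathcal Av,v)=-\D(v)$. Then
$$(\mathcal Rv)_\ell=s_\ell^+v_{\ell+1}+s_\ell^-v_{\ell-1},\qquad
s_\ell^\pm=\ell^2\frac{\rho_\ell}{\rho_{\ell\pm1}}-\ell(\ell\pm1).$$
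For $\ell\le2r$ we have $|s_\ell^\pm|\le C/\epsilon$. For $\ell>2r$ we have
$\rho_\ell/\rho_{\ell\pm1}=(1\pm\frac1{\Lambda+\ell})^2$, whence
$|s_\ell^\pm|\le C\ell$ and $|s_\ell^++s_\ell^-|\le2$. So
$F(\mathcal Rv)^{1/2}\le C\epsilon^{-1}\|v\|_*$, and consequently
$$|(\mathcal Hv,y)|\le C\epsilon^{-1}\|v\|_*\|y\|_* .$$
Let $(\mathcal Sv)_\ell=j_\ell v_{\ell+1}$. The $j_\ell$ are
$O(1/\epsilon)$ and are constant for $\ell\ge2r$. Hence $\mathcal S$ and
its $\ell^2$ adjoint $\mathcal S^*$ have norm $O(1/\epsilon)$ with respect
to $\|\cdot\|_*$. Since
$\dot J=(\mathcal Hv,\mathcal S^*v)+(\mathcal Sv,\mathcal Hv)$,
\eqref{Jdot} follows.

A kick preserves $F$ and multiplies $J$ by $e^{i\theta}$. Thus
$$\widetilde F=F+\Re\bigl(\lambda e^{-i\theta\kappa}J\bigr)$$
is continuous in $t$. By \eqref{good}, $F/2\le\widetilde F\le3F/2$ for
large $x$. As $\dot\lambda=-e^{i\theta\kappa}$, the term $\Re J$ of
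\eqref{energy} cancels in the derivative of $\widetilde F$. Using
\eqref{good} and \eqref{Jdot}, we get for large $x$
$$\frac{d\widetilde F}{dt}\le-\D-(r^2-2)F+Cx^{-1/8}(\D+F)+Cx^{-r/8}
\le-\frac{r^2}2\widetilde F+Cx^{-r/8}.$$
Initially $F\le\sum\rho_\ell^2\le C\Lambda$. Therefore
$$F(v(t_*))\le C\Lambda x^{-r^2/(2\beta)}+Cx^{-r/8}\le C\Lambda x^{-8}.$$
Finally, $\rho_\ell\ge1/4$ for $2r\le\ell\le\Lambda$.\hfill$\Box$
\medskip

\noindent{\bf Proof of (c).} Take $\ell_0=2r$. For
$\Lambda=\ell_0,2\ell_0,4\ell_0,\ldots$ put
$$\mu_\Lambda(m)=\sum_{\Lambda\le\ell<2\Lambda}
\frac{q_{n,\ell}(m)}{\ell^2},\qquad
\Phi_\Lambda(\theta)=\sum_m\mu_\Lambda(m)e^{im\theta}.$$
By Proposition 1 and the Cauchy--Schwarz inequality,
\begin{equation}\label{Phi}
|\Phi_\Lambda(\theta)|\le C\Lambda^{-1}(1+n|\theta|)^{-4},
\qquad|\theta|\le\pi .
\end{equation}
Fourier inversion gives $\mu_\Lambda(m)\le C/(\Lambda n)$. So the blocks
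with $\Lambda>m/n$ contribute at most $C/m$ in total.

Now let $y=\Lambda n/m\le1$. By \eqref{Bprime} with $p=2$,
$$\sum_ss^2q_{n,\ell}(s)=\ell^2E|B_n'|_2^2\le C\ell^2n^2,$$
so $|\Phi_\Lambda''|\le C\Lambda n^2$. Together with \eqref{Phi} and
$m\ge n$, this gives
$$\Bigl|\Phi_\Lambda\Bigl(\theta+\frac\pi m\Bigr)-2\Phi_\Lambda(\theta)
+\Phi_\Lambda\Bigl(\theta-\frac\pi m\Bigr)\Bigr|
\le\frac C\Lambda\min\bigl(y^2,(1+n|\theta|)^{-4}\bigr).$$
The $m$-th Fourier coefficient of this second difference is
$-4\mu_\Lambda(m)$. Integrating, we obtain
$$\mu_\Lambda(m)\le\frac{Cy^{3/2}}{\Lambda n}
=\frac Cm\Bigl(\frac{\Lambda n}m\Bigr)^{1/2}.$$
The sum over the blocks with $\Lambda\le m/n$ is again at most $C/m$. This
completes the proof of the Main Lemma.\hfill$\Box$

\section{Optimal classes of test functions}

\noindent{\bf Proof of Theorem 1(i).} A fixed $f\in H^{1/2}$ satisfies
\eqref{hyp}. Since $w_n(m)\le C\omega_\beta(m)$ and $w_n(m)=0$ for
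$m\le n/2$, we have $W_n\to0$ for every $f\in H(\omega_\beta)$. Theorem 2
gives the global statement.

For the local statement write $L=L_n$ and $R=n/L\to\infty$. The function
$g$ is integrable, and
$$\widehat{g_L}(m)=\frac{\hat g(m/L)}{\sqrt{2\pi}\,L}.$$
Put $G_j=\max_{j\le t\le j+1}|\hat g(t)|^2$. Then
$G_j\le2\int_j^{j+1}(|\hat g|^2+|\hat g'|^2)$, so the assumptions on $g$
and $xg(x)$ give
\begin{equation}\label{G}
\sum_j\omega_\beta(j)G_j<\infty .
\end{equation}
By \eqref{G} and dominated convergence, the Riemann sums
$\sum|m||\widehat{g_L}(m)|^2$ tend to
$\frac1{2\pi}\int|t||\hat g(t)|^2dt$. Their part with $m>\epsilon n$ is at
most $C\sum_{j\ge\epsilon R-1}(1+j)G_j\to0$. So \eqref{hyp} holds, which
settles the case $\beta<4$.

Let $\beta\ge4$. For $0<\gamma<1$,
\begin{equation}\label{block}
\sum_{1\le d\le L+1}n\Bigl(\frac nd\Bigr)^{1-\gamma}\asymp L^2R^{2-\gamma},
\qquad\sum_{1\le d\le L+1}n\log\frac nd\asymp L^2R\log R .
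\end{equation}
Hence the sum of $w_n(m)$ over any interval of length $L$ is at most
$CL^2\omega_\beta(R)$. By \eqref{G},
$$W_n\le C\omega_\beta(R)\sum_{j\ge R/2-1}G_j\to0,$$
and Theorem 2 applies.\hfill$\Box$
\medskip

\noindent{\bf Proof of Theorem 1(ii).} Choose $n_1<n_2<\ldots$ so that the
numbers $R_s=n_s/L_{n_s}$ satisfy
$\omega(R_s)\le s^{-6}\omega_\beta(R_s)$. Take an even real
$\chi\in C_c^\infty(\R)$ with $\hat\chi\ge0$ everywhere and $\hat\chi>0$ on
$[-1,1]$. Put
$$g(x)=\chi(x)\sum_{s\ge1}\frac s{\sqrt{\omega_\beta(R_s)}}\cos(R_sx).$$
By the doubling condition, the norm of $\chi(x)\cos(Rx)$ in $H(\omega)$ is
at most $C\omega(R)^{1/2}$. So the series converges absolutely in
$H(\omega)$. In particular $g$ and $xg(x)$ lie in $H^{1/2}$, and
\eqref{hyp} holds as above. All terms have nonnegative Fourier transforms,
so $|\hat g(t)|^2\ge cs^2/\omega_\beta(R_s)$ for $|t-R_s|\le1$. We keep
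only the frequencies $n_s\le m\le n_s+L_{n_s}$ in $W_{n_s}$ and use
\eqref{block}. This gives $W_{n_s}\ge cs^2$ for large $s$, so
$S_n(g_{L_n})$ is not tight by Theorem 2.

In the global case choose $n_1<n_2<\ldots$ with
$\omega(n_s)\le s^{-6}\omega_\beta(n_s)$, and take
$$f(\theta)=\sum_{s\ge1}\frac s{\sqrt{\omega_\beta(n_s)}}\cos(n_s\theta)
\in H(\omega).$$
Since $w_n(n)\asymp\omega_\beta(n)$ for $n\ge2$, again
$W_{n_s}\ge cs^2$.\hfill$\Box$

\end{document}
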